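\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\GTwo}{\mathrm{G}_2}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\hMod}{h\mathcal{M}}

\title{Cup Products Detect Twisted Orbifold Resolutions}
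\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hertl used real homotopy theory to show that twisted resolutions of an orbifold give linearly independent classes in $\pi_2(B\hAut(M)_0)\otimes\R$, and hence free subgroups in the second homotopy group of $\GTwo$-moduli spaces.
We prove this by computing one triple cup product, using only the Thom isomorphism and the Leray--Hirsch theorem.
The proof also removes the hypothesis that each resolved component has a homological partner.
\end{abstract}

\maketitle

\section{Introduction}

A torsion-free $\GTwo$-structure on a closed seven-manifold $M$ is a positive three-form that is parallel for the metric it induces.
Write $\mathcal{G}_2^{\mathrm{tf}}(M)$ for the space of these forms and
\[
 \Mod(M)=\mathcal{G}_2^{\mathrm{tf}}(M)/\Diff(M)_0
\]
for the moduli space.
Joyce \cite{JoyceI} showed that $\Mod(M)$ is locally diffeomorphic to $H^3(M;\R)$.
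His generalised Kummer construction \cite[Chapter 11]{JoyceBook} produces points $[\varphi]\in\Mod(M)$ when $M$ is a suitable resolution of a flat orbifold $T^7/\Gamma$.

Much less is known about $\Mod(M)$ globally.
Crowley, Goette and Hertl \cite{CGH} let the resolution vary over $S^2$ and used the first Pontryagin class to distinguish finitely many elements of $\pi_2(\Mod(M))$.
Hertl \cite{Hertl} then proved that many of these elements generate a free abelian group.
The purpose of this article is to give a short proof of his theorem, in the following stronger form.

\begin{thmx}\label{thm:A}
Let $(M,\varphi)$ be a simply connected generalised Kummer construction, with sufficiently small gluing parameter, that resolves $T^7/\Gamma$.
Suppose that $N$ components of the singular set have a tubular neighbourhood isometric to $T^3\times D^4/\{\pm1\}$.
Then $\pi_2(\Mod(M),[\varphi])$ contains $\Z^N$, and so
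\[
 \pi_2(\Mod(M),[\varphi])\otimes\R\supseteq\R^N .
\]
\end{thmx}

In \cite[Theorem A]{Hertl}, a component $S$ is counted only if it has a \emph{homological partner}, that is, a second such component $S'$ with $\R[S]=\R[S']$ in the real homology of the orbifold.

For each of the $N$ components $S$, the construction of \cite{CGH} gives a family of $\GTwo$-manifolds $M\to E_S\to S^2$.
Let $f_{E_S}\colon S^2\to B\Diff(M)_0$ classify the underlying bundle, and let $\hAut(M)$ be the monoid of homotopy automorphisms of $M$.
Exactly as in \cite{Hertl}, the results of \cite{CGH} recalled in Theorem \ref{thm:CGH} reduce Theorem \ref{thm:A} to a statement in topology.

\begin{thmx}\label{thm:B}
In the situation of Theorem \ref{thm:A}, the $N$ classes $[f_{E_S}]$ are linearly independent in $\pi_2(B\hAut(M)_0)\otimes\R$.
\end{thmx}

The bundles $E_S$ can be defined in all dimensions from four on.
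Following \cite{Hertl}, a \emph{tailor-made orbifold} is a closed smooth orbifold $X$ with a closed manifold $\mathcal S\subseteq X$ that contains the singular set, and whose components $S$ have tubular neighbourhoods $S\times D^4/\Z_{|k_S|}$.
Here $k_S\in\{\pm1,\pm2\}$, with a sign chosen freely, and $\Z_2$ acts antipodally.
Let $D\mathcal O(k)$ be the disc bundle of $\mathcal O(k)\to\CP^1$.
Replacing each neighbourhood by $S\times D\mathcal O(k_S)$ gives a manifold $M$.
The bundle $E_S$ arises from $S^2\times M$ by inserting, at $S$ alone, the twisted family $\mathcal{DO}(k_S)\to S^2$ described in Subsection \ref{sub:clutching}.

\begin{thmx}\label{thm:C}
Let $(X,\mathcal S)$ be a connected tailor-made orbifold with resolution $M$.
If $\mathcal S$ has at least two components, then the classes $[f_{E_S}]$, $S\in\pi_0(\mathcal S)$, are linearly independent in $\pi_2(B\hAut(M)_0)\otimes\R$.
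\end{thmx}

This contains the main topological result of \cite{Hertl}, his Theorem C, which gives independence for the components that have a homological partner.
Indeed, if there is any such component, then $\mathcal S$ has at least two components.
The standing assumption of \cite[Section 4.2]{Hertl} that $X$ is simply connected is not needed either.

\begin{corx}
If a closed, connected, oriented four-manifold $M$ contains $m\ge2$ disjoint smoothly embedded spheres with self-intersection numbers in $\{\pm1,\pm2\}$, then the image of $\pi_2(B\Diff(M)_0)$ in $\pi_2(B\hAut(M)_0)$ has rank at least $m$.
\end{corx}

\begin{proof}
Collapse each sphere to a point and apply Theorem \ref{thm:C}.
\end{proof}

This covers the connected sums of projective planes and the K3 surface treated in \cite{Hertl}.

\begin{rem}
Theorem \ref{thm:C} can fail for a single component.
For one point in $S^4$, the resolution is $\CP^2$ and the class has finite order, see \cite[Remark 1.1]{Hertl}.
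\end{rem}

The proof in \cite{Hertl} first describes the real homotopy groups of relative mapping spaces by derivations of Sullivan models.
It then identifies the derivation of a twist, using Sasao's theorem on $\hAut(\CP^2)$, and computes with a truncated minimal model of $M$.
We need none of these steps, and we do not reprove the general theorem on derivations.
Instead, we realise a linear combination $\sum n_S[f_{E_S}]$ by a single bundle $E$.
The integer $n_S$ appears in the Euler class of the exceptional divisor of $E$ over $S$, and a triple product of classes supported on that divisor shows that $n_S=0$ if $E$ is fibre homotopy trivial.

The idea of detecting such bundles by their cohomology rings is not new.
McDuff \cite{McDuff} used it for twisted one-point blow-ups of simply connected $c$-symplectic manifolds, and she also considered the twisted resolution of $\R^4/\{\pm1\}$.
In dimension four our clutching functions are the generalised Dehn twists of Lin \cite{Lin}, who records an argument of Kronheimer that detects a single twist through the cohomology ring of the total space.
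The first step in our proof of Theorem \ref{thm:C}, which exploits the disjointness of two divisors, is the cohomological form of a step in \cite[Proposition 4.6]{Hertl}.
What we add is the use of the cubic identities \eqref{eq:cubic} and \eqref{eq:triple}, which give linear independence without models and without a homological partner.

\vspace{10pt}
\noindent
\textbf{Outline of the article:}
Section \ref{sec:prelim} recalls two textbook tools.
In Section \ref{sec:resolutions} we compute the normal bundles of the exceptional divisors and prove Theorem \ref{thm:C}.
Section \ref{sec:G2} derives Theorems \ref{thm:B} and \ref{thm:A} from the same computation and settles an example left open in \cite{Hertl}.

\section{Preliminaries on Thom Classes and Clutching}\label{sec:prelim}

All cohomology has real coefficients.
Let $j\colon Z\hookrightarrow E$ be an embedding of closed manifolds whose normal bundle is a complex line bundle with Euler class $e$.
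The Thom isomorphism defines the Gysin map
\[
 j_!\colon H^q(Z)\cong H^{q+2}(E,E\setminus Z)\longrightarrow H^{q+2}(E).
\]
Classes in its image vanish on $E\setminus Z$, and
\begin{equation}\label{eq:gysin}
 j^*j_!(x)=x\,e,\qquad j_!(x)\,y=j_!(x\,j^*y),\qquad\text{hence}\qquad j_!(x)\,j_!(x')=j_!(x\,x'\,e).
\end{equation}
If $E$ is oriented, then so is $Z$, and $\int_E j_!(x)=\int_Z x$.
See \cite[\S6]{BottTu}.

Write $S^2=D_+\cup_{S^1}D_-$, where $D_\pm$ are copies of the unit disc in $\C$.
Let $M$ be a compact manifold.
A smooth loop $g\colon S^1\to\Diff(M)$ with $g(1)=\id$ \emph{clutches} the bundle
\[
 E_g=(D_+\times M)\cup(D_-\times M)\longrightarrow S^2,\qquad (z,x)_+\sim(z,g(z)x)_-\quad\text{for }z\in S^1 .
\]
Its classifying map corresponds to $[g]$ under $\pi_2(B\Diff(M)_0)\cong\pi_1(\Diff(M),\id)$, and likewise for $\hAut(M)$.
Pointwise composition of loops induces the addition in these groups.
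Let $u\in H^2(S^2)$ be the Euler class of the line bundle clutched by $z\mapsto z^{-1}$.
It is an integral generator, and we denote its pullbacks by $u$ as well.

\begin{lemma}\label{lem:split}
If $g$ is null-homotopic in $\hAut(M)$, then $H^*(E_g)$ has a graded subalgebra $R\cong H^*(M)$ such that every class in $H^*(E_g)$ is uniquely of the form $x+uy$ with $x,y\in R$.
\end{lemma}

\begin{proof}
Extend $g$ to a map $G\colon D_+\to\hAut(M)$.
Define $r\colon E_g\to M$ by $(b,x)_+\mapsto G(b)x$ and $(b,x)_-\mapsto x$.
This map is a homotopy equivalence on every fibre.
The Leray--Hirsch theorem \cite[Theorem 4D.1]{Hatcher} therefore gives the claim with $R=r^*H^*(M)$.
\end{proof}

\section{Cohomology Rings of Orbifold Resolutions}\label{sec:resolutions}

\subsection{Clutching Functions of Blow-Up Families}\label{sub:clutching}

We recall the twisted family used in \cite{CGH,Hertl}.
Regard $S^3$ as the group of unit quaternions, with its subgroup $S^1$ acting by left multiplication.
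For $k\in\{\pm1,\pm2\}$ and $z\in S^1$, the relations
\[
 (p,\lambda)\sim(zp,z^k\lambda)\qquad\text{and}\qquad (q,[p,\lambda])\sim(zq,[zp,\lambda])
\]
define
\[
 D\mathcal O(k)=(S^3\times D^2)/{\sim}\qquad\text{and}\qquad \mathcal{DO}(k)=(S^3\times D\mathcal O(k))/{\sim}\,.
\]
The second space fibres over $S^1\backslash S^3=S^2$ through $q$, with fibre $D\mathcal O(k)$.

Every point of $D\mathcal O(k)$ can be written as $[p,t]$ with $t\in[0,1]$.
For $t>0$, the element $p$ is unique up to the central subgroup $\Z_{|k|}\subseteq\{\pm1\}$, so we may multiply it on the left by any element of $S^3$.
In particular,
\begin{equation}\label{eq:boundary}
 [q,[p,1]]\longmapsto\bigl([q],[q^{-1}p,1]\bigr)
\end{equation}
identifies $\partial\mathcal{DO}(k)$ with $S^2\times\partial D\mathcal O(k)$.
This is the identification along which $\mathcal{DO}(k)$ is glued in.
The next lemma is an explicit version of the clutching description in \cite[Section 4.1]{Hertl}.

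\begin{lemma}\label{lem:twist}
Relative to \eqref{eq:boundary}, the bundle $\mathcal{DO}(k)$ is clutched by a loop $\tw$ such that $\tw(z)$ is the identity near the boundary and is fibrewise multiplication by $z^{-k}$ near the zero section $\CP^1$.
\end{lemma}

\begin{proof}
Identify the base with $D_+\cup D_-$ so that the Hopf bundle has sections $s_\pm\colon D_\pm\to S^3$ with $s_\pm(1)=1$ and $s_-(z)=zs_+(z)$ for $z\in S^1$.
Choose a smooth function $\chi\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and put $s^t_\pm(b)=s_\pm\bigl(1+\chi(t)(b-1)\bigr)$.
The maps
\[
 (b,[p,t])\longmapsto\bigl[s_\pm(b),[s^t_\pm(b)p,t]\bigr]
\]
trivialise $\mathcal{DO}(k)$ over $D_\pm$ and are inverse to \eqref{eq:boundary} on the boundary.
Their transition function is
\[
 \tw(z)[p,t]=\bigl[s^t_-(z)^{-1}\,z\,s^t_+(z)\,p,\;t\bigr].
\]
This equals $[p,t]$ if $z=1$ or if $t$ is near $1$, and it equals $[zp,t]=[p,z^{-k}t]$ if $t$ is near $0$.
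\end{proof}

\subsection{Exceptional Divisors in Family Resolutions}\label{sub:divisors}

Let $M$ be a closed connected manifold that contains finitely many disjoint codimension zero submanifolds $S\times D\mathcal O(k_S)$, with each $S$ closed and connected and $k_S\in\{\pm1,\pm2\}$.
The manifolds in Theorems \ref{thm:B} and \ref{thm:C} are of this kind.
By definition, $E_S$ is obtained from $S^2\times M$ by replacing $S^2\times S\times D\mathcal O(k_S)$ with $S\times\mathcal{DO}(k_S)$.
By Lemma \ref{lem:twist}, it is clutched by the loop $\tw_S$ that extends $\id_S\times\tw$ by the identity.

Given integers $n_S$, the class $\sum_S n_S[f_{E_S}]$ therefore classifies the bundle
\begin{equation}\label{eq:E}
 E=E_g,\qquad g(z)=\prod_S\tw_S(z)^{n_S}.
\end{equation}
Elements of an abelian group that satisfy no non-trivial integer relation are linearly independent after tensoring with $\R$.
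So, for both theorems, we have to show that all $n_S$ vanish if $g$ is null-homotopic in $\hAut(M)$.

Since $g(z)$ fixes each $S\times\CP^1$ pointwise, we have pairwise disjoint embeddings
\[
 j_S\colon Z_S=S\times\CP^1\times S^2\hookrightarrow E .
\]
In the normal direction to $S\times\CP^1$, the map $g(z)$ is multiplication by $z^{-k_Sn_S}$.
Hence the normal bundle of $Z_S$ is the tensor product of $\mathcal O(k_S)\to\CP^1$ with the line bundle on $S^2$ clutched by $z^{-k_Sn_S}$.
Let $h\in H^2(\CP^1)$ be the Euler class of $\mathcal O(1)$.
As $h^2=u^2=0$, the Euler class $e_S$ of the normal bundle satisfies
\begin{equation}\label{eq:euler}
 e_S=k_S(h+n_Su),\qquad e_S^2=2k_S^2n_S\,hu=2k_Sn_S\,u\,e_S .
\end{equation}
Put $\alpha_S=(j_S)_!(1)\in H^2(E)$.
By \eqref{eq:gysin} we have $\alpha_S^2=(j_S)_!(e_S)$ and $\alpha_S^3=(j_S)_!(e_S^2)$, so that
\begin{equation}\label{eq:cubic}
 \alpha_S^3=2k_Sn_S\,u\,\alpha_S^2 .
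\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $g$ is null-homotopic in $\hAut(M)$, and take $R$ from Lemma \ref{lem:split}.
As $M$ is connected, we can write $\alpha_S=a_S+c_Su$ with $a_S\in R^2$ and $c_S\in\R$.

Fix $S$ and choose a component $T\neq S$.
Since $Z_S$ and $Z_T$ are disjoint,
\[
 0=\alpha_S\alpha_T=a_Sa_T+u\,(c_Sa_T+c_Ta_S),
\]
and therefore $c_Sa_T+c_Ta_S=0$.
On a sphere $\{\ast\}\times\CP^1\times\{\ast\}\subseteq Z_T$, the classes $u$ and $\alpha_S$ vanish, so $a_S$ restricts to $0$ and $a_T$ restricts to $k_Th\ne0$.
Thus $c_S=0$, that is, $\alpha_S\in R$.

Now $\alpha_S^2$ and $\alpha_S^3$ lie in $R$, so comparing the coefficients of $u$ in \eqref{eq:cubic} gives $n_S\alpha_S^2=0$.
Restricting to $Z_S$, we find $0=n_Se_S^2=2k_S^2n_S^2\,hu$.
Since $hu\neq0$ in $H^4(Z_S)$, it follows that $n_S=0$.
\end{proof}

\section{Applications to \texorpdfstring{$\GTwo$}{G2}-Moduli Spaces}\label{sec:G2}

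In a generalised Kummer construction, each neighbourhood $T^3\times D^4/\{\pm1\}$ is replaced by $T^3\times D\mathcal O(-2)$.
Subsection \ref{sub:divisors} thus applies with $S\cong T^3$ and $k_S=-2$, however the other singularities are resolved.
Here we can work with classes of degree three, which lie in $R$ automatically, so a second component is not required.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The bundle $E$ of \eqref{eq:E} is a closed, simply connected nine-manifold; fix an orientation.
For a component $S$, let $x_1,x_2,x_3\in H^1(Z_S)$ be the pullbacks of an integral basis of $H^1(T^3)$, and put $y_i=(j_S)_!(x_i)\in H^3(E)$.
By \eqref{eq:gysin} and \eqref{eq:euler},
\begin{equation}\label{eq:triple}
 \int_E y_1y_2y_3=\int_{Z_S}x_1x_2x_3\,e_S^2=\pm8n_S .
\end{equation}
Suppose that $g$ is null-homotopic in $\hAut(M)$.
Since $H^1(M)=0$, Lemma \ref{lem:split} gives $H^3(E)=R^3\oplus uR^1=R^3$.
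Hence $y_1y_2y_3\in R^9\cong H^9(M)=0$, and so $n_S=0$.
\end{proof}

To pass to the moduli space, consider the homotopy quotient
\[
 \hMod(M)=E\Diff(M)_0\times_{\Diff(M)_0}\mathcal G_2^{\mathrm{tf}}(M)
\]
with its projections to $B\Diff(M)_0$ and to $\Mod(M)$.
We quote the same two results of Crowley, Goette and Hertl on which the proof in \cite{Hertl} rests.
Neither of them asserts that any class is non-zero.

\begin{theorem}[{\cite[Section 6 and Corollary C]{CGH}}]\label{thm:CGH}
Let $(M,\varphi)$ be as in Theorem \ref{thm:A}.
\begin{enumerate}
 \item[(a)] Each of the $N$ bundles $E_S$ carries a fibrewise torsion-free $\GTwo$-structure that extends $\varphi$.
 Thus $[f_{E_S}]\in\pi_2(B\Diff(M)_0)$ lifts to $\pi_2(\hMod(M),[\varphi])$.
 \item[(b)] The homomorphism $\pi_2(\hMod(M),[\varphi])\to\pi_2(\Mod(M),[\varphi])$ is injective.
\end{enumerate}
\end{theorem}

Part (b) requires holonomy equal to $\GTwo$, which holds because $\pi_1(M)$ is finite \cite[Proposition 10.2.2]{JoyceBook}.
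Part (a) is written out in \cite{CGH} for orbifolds whose other singularities are also of Eguchi--Hanson type.
As in \cite[Section 5]{Hertl}, we apply it with any fixed resolution of the other singularities.
Only the Eguchi--Hanson space at $S$ varies, and it does so over the compact base $S^2$, so the estimates needed for Joyce's perturbation theorem \cite[Theorem 11.6.1]{JoyceBook} remain uniform.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lift the $N$ classes $[f_{E_S}]$ by Theorem \ref{thm:CGH}(a).
An integer relation among the lifts maps to a relation in $\pi_2(B\hAut(M)_0)$, so it is trivial by Theorem \ref{thm:B}.
The lifts therefore generate a copy of $\Z^N$, which injects into $\pi_2(\Mod(M),[\varphi])$ by Theorem \ref{thm:CGH}(b).
\end{proof}

\begin{example}
In Example 8 of \cite{JoyceII}, the manifold $M$ is simply connected, and the singular set has two components, both with neighbourhood $T^3\times D^4/\{\pm1\}$.
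Their homology classes are not proportional, and for this reason the example is left open in \cite[Section 5]{Hertl}.
Theorem \ref{thm:A} gives $\Z^2\subseteq\pi_2(\Mod(M),[\varphi])$.
\end{example}

\end{document}
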